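\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Def}{\textbf}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\io}{\iota}
\newcommand{\pa}{\partial}
\newcommand{\phy}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ral}{\xrightarrow}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}
\newcommand{\fix}{\overset{!\hspace*{1.5pt}}{,\rule{0pt}{3pt}}}

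\begin{document}

\title[Adams differentials as higher Toda brackets]
{A direct proof that Adams differentials are higher Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Frankland showed that, in a triangulated category with an injective class, the Adams differential $d_r$ is both an $(r+1)$-fold Toda bracket and an $r^{\text{th}}$ order cohomology operation. We give a short proof of their theorem, signs included, from the axioms of a triangulated category. The main step identifies every filtered object that can be used to compute the bracket with a suspension of a term of the Adams resolution. This makes it unnecessary to compare different ways of evaluating a higher Toda bracket, or to know that Toda brackets are self-dual.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The first differential of the Adams spectral sequence is a primary cohomology operation, and Maunder~\cite{Maunder} described the later differentials in the classical case by operations of higher order. Both sides of this description make sense in a triangulated category $\cT$. An injective class gives rise to an Adams spectral sequence~\cite{Christensen}, and higher operations can be expressed through the Toda brackets of Cohen~\cite{Cohen} and Shipley~\cite{Shipley}. Christensen and Frankland~\cite{CF} found the exact relationship between the two.

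The difficulty in their theorem is that the two constructions run in opposite directions. The differential $d_r[x]$ is computed by lifting repeatedly, starting from $x$. The Toda bracket has $x$ in its rightmost entry, and is computed starting from the left. In~\cite{CF}, this is overcome by showing that all $(n-2)!$ orders of evaluating an $n$-fold bracket agree up to explicit signs. The bracket is then evaluated from the right, and the reordering sign is cancelled against signs coming from suspensions.

In this paper we leave the bracket as it is defined. Each of its elements factors through a filtered object, whose filtration is a tower with the same layers and the same $d_1$ as a segment of the Adams resolution. A single induction compares the two towers and determines the filtered object up to isomorphism.

\subsection*{Organization and main results}

Sections~\ref{se:Adams} and~\ref{se:Toda} recall the Adams differentials and the Toda brackets. Section~\ref{se:Filtered} contains the comparison of towers, Proposition~\ref{pr:unique}. In Section~\ref{se:Main} we deduce the following, which is \cite[Theorems 6.1 and 6.5]{CF} and appears below as Theorem~\ref{th:main}.

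\begin{thm*}
If $r \geq 2$ and $x \in E_1^{s,t}$ represents a class $[x] \in E_r^{s,t}$, then the following subsets of $E_1^{s+r,t+r-1}$ coincide:
\[
d_r[x] = \lan \Si^{r-1} d_1, \ldots, \Si d_1, \Si p_{s+1}, \de_s x \ran
= \lan \Si^{r-1} d_1 \fix \ldots \fix \Si d_1 \fix d_1, x \ran .
\]
\end{thm*}

The middle term is a full Toda bracket, and the last is the restricted bracket that serves as an $r^{\text{th}}$ order operation. We obtain both equalities from one cycle of three inclusions. Beyond the rules for rotating a triangle, the only fact about signs that we need is that $r(r-1)$ is even.

\subsection*{Related work}

We use the definitions of~\cite{CF}, but none of its results. Proposition~\ref{pr:unique} takes the place of Lemma~5.9, Theorem~5.11 and Lemma~5.12 of that paper, together with the iteration in the proof of its Theorem~6.1. Those general results on Toda brackets have other uses, and we do not reprove them. For the restricted bracket we follow~\cite{CF}: the objects $W_k$ in Section~\ref{se:Main}, their use as a filtration, and the correction of a lift in our first inclusion come from its Section~6 and Proposition~4.1. There our only change is a normalization which removes the varying signs.

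The idea that uniqueness of a filtered object should give the first equality appears in \cite[Remark 6.2]{CF}. That remark concerns filtered objects in $\cT^{\mathrm{op}}$. Returning to $\cT$ then requires self-duality of Toda brackets \cite[Corollary 5.13]{CF}, which is derived from the reordering theorem. Our point is that uniqueness has a direct proof in $\cT$.

Regrouping an iterated cone by the octahedral axiom is a standard device. It relates left and right Postnikov systems \cite[exercises to IV.2]{GM}, and it also underlies \cite[Lemma 5.9]{CF}. Sagave \cite[Lemma 4.9]{Sagave} proves uniqueness of filtered objects under a sparseness hypothesis, which we do not assume. For related work using enhancements of $\cT$, see Baues and Blanc~\cite{BB} and Ariotta~\cite{Ariotta}.

\section{The Adams differentials}\label{se:Adams}

In this section, we fix our conventions and describe the set $d_r[x]$.

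Let $\cT$ be a triangulated category; see \cite[\S 10.2]{Weibel}. We suppress the isomorphisms $\Si\Si^{-1} \cong \mathrm{id} \cong \Si^{-1}\Si$, and write $(f,g,h)$ for a triangle $X \ral{f} Y \ral{g} Z \ral{h} \Si X$. Rotating a triangle or negating two of its maps does not affect whether it is distinguished. Hence, if one of
\begin{equation}\label{eq:rotate}
(f,\,g,\,-h), \qquad (g,\,h,\,\Si f), \qquad (h,\,\Si f,\,-\Si g)
\end{equation}
is distinguished, then so are the others. The \Def{suspension} of a distinguished triangle $(f,g,h)$ is the distinguished triangle $(\Si f, \Si g, -\Si h)$.

The \Def{octahedral axiom} says that, given distinguished triangles $(f,f',f'')$, $(g,g',g'')$ and $(gf,c',c'')$, there are maps $\al$ and $\be$ such that $(\al, \be, (\Si f')g'')$ is distinguished and
\begin{equation}\label{eq:oct}
\al f' = c' g, \qquad c'' \al = f'', \qquad \be c' = g', \qquad g'' \be = (\Si f) c''.
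\end{equation}

Fix a stable injective class in $\cT$ \cite[\S 2]{CF}. Of this structure we need only that there is a class of objects, called \Def{injective}, which is closed under $\Si$ and $\Si^{-1}$.

\begin{defn}
An \Def{Adams resolution} of $Y = Y_0$ is a sequence of distinguished triangles
\begin{equation}\label{eq:Adams}
Y_s \ral{p_s} I_s \ral{\de_s} \Si Y_{s+1} \ral{\Si i_s} \Si Y_s \qquad (s \geq 0)
\end{equation}
such that $I_s$ is injective and $f i_s = 0$ for every map $f$ from $Y_s$ to an injective. We write $d_1 = (\Si p_{s+1})\de_s \colon I_s \to \Si I_{s+1}$ for every $s$.
\end{defn}

Injectivity enters the proof only through the following cancellation property.

\begin{lem}\label{le:cancel}
If $I$ is injective and $f, f' \colon \Si^{n+1} Y_{s+1} \to I$ satisfy $f (\Si^n \de_s) = f' (\Si^n \de_s)$, then $f = f'$.
\end{lem}

\begin{proof}
By exactness, $f - f'$ factors through $\Si^{n+1} i_s$, so it is zero.
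\end{proof}

Fix an Adams resolution and an object $X$. The Adams spectral sequence comes from the exact couple obtained by mapping the suspensions of $X$ into~\eqref{eq:Adams}, and has $E_1^{s,t} = \cT(\Si^{t-s}X, I_s)$. If $x \in E_1^{s,t}$ survives to $E_r$, then the set of representatives in $E_1^{s+r,t+r-1}$ of its differential is
\[
d_r[x] = \{\, (\Si p_{s+r})\, \tilde{x} \mid \Si(i_{s+1} \cdots i_{s+r-1})\, \tilde{x} = \de_s x \,\}.
\]
As in~\cite{CF}, we compare such sets by identifying a map with its suspensions.

\begin{nota}\label{no:shift}
Fix $r \geq 2$ and $x \in E_1^{s,t}$. The brackets will live $r-1$ suspensions above the resolution, so for $k \geq 0$ we put
\begin{gather*}
A_k = \Si^{r-1} Y_{s+k}, \qquad J_k = \Si^{r-1} I_{s+k}, \qquad U = \Si^{t-s+r-1} X, \qquad \xi = \Si^{r-1} x \colon U \to J_0, \\
\pi_k = \Si^{r-1} p_{s+k}, \qquad \pa_k = \Si^{r-1} \de_{s+k}, \qquad \io_k = (-1)^r\, \Si^{r-1} i_{s+k}.
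\end{gather*}
The $(r-1)$-fold suspensions of the triangles~\eqref{eq:Adams} are then
\begin{equation}\label{eq:A}
A_k \ral{\pi_k} J_k \ral{\pa_k} \Si A_{k+1} \ral{-\Si \io_k} \Si A_k .
\end{equation}
For $k < r$, let $\tau_k = \Si(\io_k \cdots \io_{r-1}) \colon \Si A_r \to \Si A_k$.
\end{nota}

Since $r(r-1)$ is even, $\tau_1 = \Si^r(i_{s+1} \cdots i_{s+r-1})$. Therefore $d_r[x]$ is identified with
\begin{equation}\label{eq:D}
D = \{\, (\Si \pi_r) z \mid z \colon U \to \Si A_r, \ \tau_1 z = \pa_0 \xi \,\} \subseteq \cT(U, \Si J_r).
\end{equation}

\section{Toda brackets and restricted Toda brackets}\label{se:Toda}

In this section, we recall \cite[Definitions 5.2 and 6.3]{CF}. We denote the last map of each chosen triangle by $-q$, which absorbs the sign in the lifting condition used there.

\begin{defn}\label{def:Toda}
The \Def{Toda bracket} $\lan f_n, \ldots, f_1 \ran \subseteq \cT(\Si^{n-2} X_0, X_n)$ of maps $f_j \colon X_{j-1} \to X_j$ is $\{f_2 f_1\}$ when $n = 2$. When $n > 2$, it is the union of the brackets
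\[
\lan b, a, \Si f_{n-3}, \ldots, \Si f_1 \ran
\]
over all distinguished triangles $(f_{n-1}, u, -q)$ and all maps $a$ and $b$ with $qa = \Si f_{n-2}$ and $bu = f_n$.
\end{defn}

\begin{defn}\label{def:restricted}
Let $r \geq 2$. Suppose given distinguished triangles
\[
\Delta_j \colon \quad Z_j \ral{g_j} K_j \ral{h_j} Z_{j+1} \ral{w_j} \Si Z_j \qquad (0 \leq j < r),
\]
a map $g$ out of $Z_r$, and a map $x$ into $K_0$. Choose a distinguished triangle $(g_{r-1} h_{r-2}, u, -q)$, and choose $\al$ and $\be$ as in the octahedral axiom~\eqref{eq:oct} for
\[
(h_{r-2},\, w_{r-2},\, -\Si g_{r-2}), \qquad \Delta_{r-1}, \qquad (g_{r-1} h_{r-2},\, u,\, -q).
\]
The \Def{restricted Toda bracket} $\lan g h_{r-1} \fix g_{r-1} h_{r-2} \fix \ldots \fix g_1 h_0, x \ran$ is the union over these choices of the following sets.
\begin{enumerate}
\item For $r = 2$, the set of composites $g \be a$ with $qa = \Si x$.
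\item For $r > 2$, the restricted bracket formed from $g$, $\Si x$ and these $r-1$ triangles: the suspensions of $\Delta_0, \ldots, \Delta_{r-3}$, followed by $(\al, \be, (\Si w_{r-2}) w_{r-1})$.
\end{enumerate}
\end{defn}

\begin{nota}
We consider the following subsets of $\cT(U, \Si J_r)$:
\[
B = \lan \Si^{r-1} d_1, \ldots, \Si d_1, \Si p_{s+1}, \de_s x \ran, \qquad
R = \lan \Si^{r-1} d_1 \fix \ldots \fix \Si d_1 \fix d_1, x \ran .
\]
The entry $\Si^j d_1$ has source $\Si^j I_{s+j}$. In $R$, we take $g = \Si^r p_{s+r} = \Si \pi_r$, and $\Delta_j$ is the $j$-fold suspension of the triangle~\eqref{eq:Adams} with index $s+j$.
\end{nota}

\section{Uniqueness of the filtered object}\label{se:Filtered}

In this section, we list the choices made in computing $B$, and show that they always lead to the same object.

\begin{defn}\label{def:filtered}
A \Def{filtered object} $F$ for the bracket $B$ consists of the following data.
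\begin{enumerate}
\item Distinguished triangles
\begin{equation}\label{eq:G}
G_k \ral{q_k} J_k \ral{e_k} \Si G_{k+1} \ral{-\Si u_k} \Si G_k \qquad (1 \leq k \leq r-1)
\end{equation}
with $G_r = 0$, $G_{r-1} = J_{r-1}$ and $q_{r-1} = 1$, such that $(\Si q_{k+1}) e_k = (\Si \pi_{k+1}) \pa_k$ for $k \leq r-2$.
\item A distinguished triangle $A_1 \ral{\phy} G_1 \ral{v} F \ral{-\si} \Si A_1$ with $q_1 \phy = \pi_1$.
\end{enumerate}
We write $\si' = v u_1 \cdots u_{r-2} \colon J_{r-1} \to F$.
\end{defn}

\begin{lem}\label{le:B}
The set $B$ consists of the composites $U \ral{a} F \ral{b} \Si J_r$, where $F$ is a filtered object, $\si a = \pa_0 \xi$ and $b \si' = (\Si \pi_r) \pa_{r-1}$.
\end{lem}

\begin{proof}
We unwind Definition~\ref{def:Toda}, writing $f_{r+1}, \ldots, f_1$ for the entries of $B$. Each of the $r-1$ steps forms a cofiber of the second entry from the left. That entry is initially $f_r$, and after step $j$ it is a lift of $\Si^j f_{r-j}$. For $j = 0, \ldots, r-1$, the maps $\Si^j f_{r-j}$ are
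\[
\pi_{r-1} (\Si^{-1} \pa_{r-2}), \ \ldots, \ \pi_2 (\Si^{-1} \pa_1), \ \pi_1, \ \pa_0 \xi .
\]
Call the successive second entries $\Si^{-1} e_{r-2}, \ldots, \Si^{-1} e_1, \phy, a$, and their targets $G_{r-1}, \ldots, G_1, F$. Call the chosen triangles $(\Si^{-1} e_k, u_k, -q_k)$ and $(\phy, v, -\si)$. By~\eqref{eq:rotate}, these triangles and the lifting conditions amount to a filtered object together with the equation $\si a = \pa_0 \xi$. The leftmost entries are successive extensions of $f_{r+1} = (\Si \pi_r) \pa_{r-1}$, so they amount to one map $b$ with $b\si' = f_{r+1}$.
\end{proof}

\begin{rem}
By~\eqref{eq:rotate}, the triangles $(u_k, q_k, e_k)$ and $(v, \si, \Si\phy)$ are distinguished. In this form, the data $0 \to G_{r-1} \to \cdots \to G_1 \to F$ are those of an $r$-filtered object based on $(f_r, \ldots, f_2)$, and the description in Lemma~\ref{le:B} is the Shipley--Sagave definition of the bracket, as stated in \cite[Definitions 5.4 and 5.5]{CF}. Thus our proof applies to either definition.
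\end{rem}

\begin{ex}
When $r = 2$, we have $\phy = \pi_1$. So $F$ is a cofiber of $\pi_1$, and~\eqref{eq:A} identifies $(F, \si', \si)$ with $(\Si A_2, \pa_1, \tau_1)$.
\end{ex}

The same happens for every $r$.

\begin{prop}\label{pr:unique}
For every filtered object $F$, there is an isomorphism $\te \colon F \to \Si A_r$ with $\te \si' = \pa_{r-1}$ and $\tau_1 \te = \si$.
\end{prop}

\begin{proof}
Put $v_k = v u_1 \cdots u_{k-1}$, so that $v_1 = v$ and $v_{r-1} = \si'$. For $1 \leq k \leq r$, we construct distinguished triangles
\begin{equation}\label{eq:induct}
A_k \ral{\phy_k} G_k \ral{v_k} F \ral{-\si_k} \Si A_k, \qquad \text{with } q_k \phy_k = \pi_k \text{ if } k < r.
\end{equation}
Start with $\phy_1 = \phy$ and $\si_1 = \si$. Given~\eqref{eq:induct} for some $k < r$, apply the octahedral axiom to $\pi_k = q_k \phy_k$, using the triangles~\eqref{eq:induct}, \eqref{eq:G} and~\eqref{eq:A}. This provides the dashed arrows in the commutative diagram
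\[
\xymatrix@C=3.2pc{
A_k \ar@{=}[d] \ar[r]^-{\phy_k} & G_k \ar[d]_{q_k} \ar[r]^-{v_k} & F \ar@{-->}[d]^{\si_{k+1}} \ar[r]^-{-\si_k} & \Si A_k \ar@{=}[d] \\
A_k \ar[r]^-{\pi_k} & J_k \ar[d]_{e_k} \ar[r]^-{\pa_k} & \Si A_{k+1} \ar@{-->}[d]^{\Si \phy_{k+1}} \ar[r]^-{-\Si \io_k} & \Si A_k \\
& \Si G_{k+1} \ar@{=}[r] & \Si G_{k+1} &
}
\]
such that $(\si_{k+1}, \Si \phy_{k+1}, -\Si v_{k+1})$ is distinguished. By~\eqref{eq:rotate}, so is $(\phy_{k+1}, v_{k+1}, -\si_{k+1})$. If $k+1 < r$, then
\[
\Si(q_{k+1} \phy_{k+1})\, \pa_k = (\Si q_{k+1})\, e_k = (\Si \pi_{k+1})\, \pa_k ,
\]
and Lemma~\ref{le:cancel} gives $q_{k+1} \phy_{k+1} = \pi_{k+1}$. This completes the induction.

Since $G_r = 0$, the map $\te = \si_r$ is an isomorphism. The upper middle square for $k = r-1$ says that $\te \si' = \pa_{r-1}$, and the right-hand squares together say that $\tau_1 \te = \si$.
\end{proof}

\section{Adams \texorpdfstring{$d_r$}{dr} in terms of Toda brackets}\label{se:Main}

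In this section, we write out the restricted bracket $R$ in Notation~\ref{no:shift} and then prove the theorem.

The recursion in Definition~\ref{def:restricted} uses up the triangles $\Delta_{r-2}, \ldots, \Delta_0$ in turn. As it does so, the last triangle in the list takes the successive values
\begin{equation}\label{eq:W}
A_k \ral{\al_k} W_k \ral{\be_k} \Si A_r \ral{-\tau_k} \Si A_k \qquad (k = r-1, \ldots, 0).
\end{equation}
Indeed, it starts as~\eqref{eq:A} for $k = r-1$, so that $W_{r-1} = J_{r-1}$, $\al_{r-1} = \pi_{r-1}$ and $\be_{r-1} = \pa_{r-1}$; we put $q_{r-1} = 1$. The triangle $\Delta_k$ begins as a $k$-fold suspension of~\eqref{eq:Adams} and is suspended $r-2-k$ more times before it is used, at which point it is $(\Si^{-1} \pi_k, \Si^{-1} \pa_k, \io_k)$. So the octahedral axiom is applied to
\begin{equation}\label{eq:input}
(\Si^{-1} \pa_k,\, \io_k,\, -\pi_k), \qquad (\al_{k+1},\, \be_{k+1},\, -\tau_{k+1}), \qquad (\al_{k+1} (\Si^{-1} \pa_k),\, u_k,\, -q_k),
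\end{equation}
where the third triangle is chosen and defines $W_k$. The result is~\eqref{eq:W}, and the last three equations in~\eqref{eq:oct} read
\begin{equation}\label{eq:output}
q_k \al_k = \pi_k, \qquad \be_k u_k = \be_{k+1}, \qquad \tau_{k+1} \be_k = \pa_k q_k \qquad (0 \leq k \leq r-2).
\end{equation}
These choices can always be made. By definition, $R$ is the union over all systems $W$ of such choices of the sets
\[
R_W = \{\, (\Si \pi_r) \be_0 a \mid a \colon U \to W_0, \ q_0 a = \xi \,\}.
\]

\begin{thm}[Christensen--Frankland]\label{th:main}
If $r \geq 2$ and $x \in E_1^{s,t}$ represents a class $[x] \in E_r^{s,t}$, then
\[
d_r[x] = \lan \Si^{r-1} d_1, \ldots, \Si d_1, \Si p_{s+1}, \de_s x \ran
= \lan \Si^{r-1} d_1 \fix \ldots \fix \Si d_1 \fix d_1, x \ran .
\]
\end{thm}

\begin{proof}
It suffices to show that $D \subseteq R_W \subseteq B \subseteq D$ for every $W$.
\smallskip

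($D \subseteq R_W$) Suppose that $\tau_1 z = \pa_0 \xi$. Then $\tau_0 z = (\Si \io_0) \pa_0 \xi = 0$, so~\eqref{eq:W} gives $z = \be_0 a$ for some $a$. By~\eqref{eq:output}, $\pa_0 q_0 a = \tau_1 z = \pa_0 \xi$, so~\eqref{eq:A} gives $\xi - q_0 a = \pi_0 c$ for some $c$. The map $a' = a + \al_0 c$ satisfies $q_0 a' = \xi$ and $\be_0 a' = z$. Hence $(\Si \pi_r) z \in R_W$.
\smallskip

($R_W \subseteq B$) Take $G_k = W_k$ for $1 \leq k \leq r-1$, take $e_k = (\Si \al_{k+1}) \pa_k$ for $k \leq r-2$, and take $(\phy, v, \si) = (\al_1, \be_1, \tau_1)$. Rotating the third triangle in~\eqref{eq:input} gives~\eqref{eq:G}. By~\eqref{eq:W} and~\eqref{eq:output}, these data make $F = \Si A_r$ a filtered object with $\si' = \be_{r-1} = \pa_{r-1}$. If $q_0 a = \xi$, then $\si \be_0 a = \pa_0 q_0 a = \pa_0 \xi$. So Lemma~\ref{le:B}, with $b = \Si \pi_r$, shows that $(\Si \pi_r) \be_0 a \in B$.
\smallskip

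($B \subseteq D$) Let $ba \in B$ be as in Lemma~\ref{le:B}, and let $\te$ be as in Proposition~\ref{pr:unique}. Then $b \te^{-1} \pa_{r-1} = b \si' = (\Si \pi_r) \pa_{r-1}$, so $b \te^{-1} = \Si \pi_r$ by Lemma~\ref{le:cancel}. Thus $ba = (\Si \pi_r)(\te a)$, and this lies in $D$ because $\tau_1 \te a = \si a = \pa_0 \xi$.
\end{proof}

\begin{rem}
The proof gives $d_r[x] = R_W$ for each single $W$. The sequence $0 \to W_{r-1} \to \cdots \to W_0$ is an $r$-filtered object based on $(\Si^{r-2} d_1, \ldots, d_1)$, and $(\Si \pi_r) \be_0$ extends $\Si^{r-1} d_1$ over it. Neither depends on $X$ or $x$, so we also recover \cite[Theorem 6.6]{CF}.
\end{rem}

\begin{rem}
The three inclusions hold for every $x \in E_1^{s,t}$, with $D$ defined by~\eqref{eq:D}. Hence each of the two brackets is non-empty exactly when $x$ survives to $E_r$. The theorem for a projective class is the same statement read in $\cT^{\mathrm{op}}$, with the brackets formed in that category.
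\end{rem}

\end{document}
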